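\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Growth rates of two-generated amalgams.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Erschler's theorem that two-generated groups have
continuum many exponential growth rates. It needs only the normal form in an
amalgamated product and Fekete's lemma.
\end{abstract}

\section{Introduction}

For a group $G$ with a chosen finite generating set, write $|g|$ for the word
length of $g\in G$. The exponential growth rate of $G$ is
$$
v(G)=\lim_{n\to\infty}\sqrt[n]{\#\{g\in G: |g|\le n\}}.
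$$
Answering a question of de la Harpe, Erschler \cite{Er} proved that this
number takes continuum many values, already for two generators.

\begin{theorem}[Erschler]
Let $\Omega_2$ be the set of growth rates of groups with respect to generating
sets of two elements. Then $\#\Omega_2=2^{\aleph_0}$.
\end{theorem}

Her proof uses small cancellation groups. By means of van Kampen diagrams,
Markov grammars of hyperbolic groups and Perron--Frobenius theory, she shows
that a new long relator lowers the growth rate strictly, but only slightly.
The relators are then chosen so sparse that each one outweighs all later ones.
Kassabov and Pak \cite{KP} combine strict monotonicity with sparseness in a
similar way for the spectral radius and other parameters.

Strict decrease of the growth rate in quotients, called growth tightness, has
since been established for free products and certain amalgams by Sambusetti
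\cite{Sa}, and for non-elementary relatively hyperbolic groups by Yang
\cite{Ya}. Bodart and Osin \cite{BO} apply Sambusetti's theorem to obtain
finitely presented groups with transcendental growth rate. A free product
generated by the generators of its factors is the easiest case, since there
is a classical formula for its growth series (see \cite[Section VI.A]{Ha} and
\cite[Proposition 2.2]{FKT}). But free products cannot give Theorem 1. By
Grushko's theorem a two-generated non-trivial free product has cyclic factors,
so there are only countably many of them.

We get around this by adjoining a square root $b$ of an involution $c$ to a
group generated by $a$ and $c$. The resulting amalgam is generated by $a$ and
$b$, and its elements are almost as easy to count as those of a free product.
This gives the following proposition, in which $\N=\{1,2,\dots\}$.

\begin{proposition}
Put $r_j=(b^2a^jb^2a^{-j})^2$, and for $J\subseteq\N$ consider the group
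$$
G_J=\langle a,b \mid b^4=e,\ r_j=e \ (j\in J)\rangle
$$
with generators $a,b$. If $I\subsetneq J$, then $v(G_I)>v(G_J)$.
\end{proposition}

Theorem 1 is an immediate consequence. Enumerate the rational numbers as
$q_1,q_2,\dots$, and for $x\in\R$ put $J(x)=\{j: q_j<x\}$. If $x<y$, then
$J(x)\subsetneq J(y)$. Hence $x\mapsto v(G_{J(x)})$ is strictly decreasing,
and so it injects $\R$ into $\Omega_2\subseteq\R$.

\begin{rem}
The chain $J(x)$ of Dedekind cuts is a standard device. Here it removes the
need for sparse relators and for any bound on how much the growth rate drops.
Proposition 1 could also be deduced from the general theorem of \cite{Ya}; our
contribution is the choice of groups for which a direct count suffices. The
count is modelled on the free product formula; for growth series of amalgams
see also Alonso \cite{Al}. The permutations in Lemma 1 are in the spirit of
B.~H.~Neumann's construction of continuum many two-generated groups \cite{Ne}.
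No result mentioned in this introduction is used below. Our groups differ from
Erschler's, and we do not reprove her estimates for small cancellation groups.
\end{rem}

\section{Definitions and first observations}

All series below have non-negative terms, take values in $[0,\infty]$, and are
considered for $0<z\le 1$. We use two textbook facts.

\medskip
{\it Fekete's lemma.} Let $G$ be infinite, and let $s_n\ge 1$ be the number of
its elements of length $n$. Since $s_{m+n}\le s_ms_n$, the sequence
$\sqrt[n]{s_n}$ converges to its infimum. The limit is $v(G)$, because the
ball of radius $n$ has $s_0+\dots+s_n$ elements. In particular
$s_n\ge v(G)^n$. Hence the growth series
$$
F(z)=\sum_{g\in G}z^{|g|}
$$
is finite for $z<1/v(G)$ and infinite for $z=1/v(G)$.

\medskip
{\it Normal form} \cite[I.1.2, Theorem 1]{Se}. Let $T\subset A$ and
$T'\subset B$ be sets of representatives for the cosets $xC\ne C$ of a common
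subgroup $C$ of $A$ and $B$. Then each element of $A*_CB$ can be written in
exactly one way as $y_1\cdots y_mh$, where $m\ge0$, $h\in C$, and the $y_i$
are taken alternately from $T$ and $T'$. In particular $A$ and $B$ embed in
$A*_CB$.

\medskip
Writing $c$ for $b^2$, we have $r_j=(ca^jca^{-j})^2$. Put
$$
A_J=\langle a,c\mid c^2=e,\ r_j=e\ (j\in J)\rangle,\qquad C=\{e,c\}.
$$

\begin{lemma}
In $A_J$ the element $a$ has infinite order, $c$ has order $2$, and
$r_k\notin C$ for every $k\in\N\setminus J$.
\end{lemma}
{\bf Proof.}
For the first two claims, map $A_J$ onto $\Z\times\Z/2\Z$ by $a\mapsto(1,0)$,
$c\mapsto(0,1)$. For the third, let $a$ act on $\Z$ by $m\mapsto m+1$, and let
$c$ act as the transposition $(0,k)$. Then $a^jca^{-j}$ acts as the
transposition $(j,j+k)$. For $j\in\N\setminus\{k\}$ it is disjoint from
$(0,k)$, so $r_j$ acts trivially. We therefore have an action of $A_J$. In it
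$r_k$ acts as $((0,k)(k,2k))^2$, which has order $3$. \hfill$\Box$

\medskip
Since $c$ has order $2$, the presentations show that
$$
G_J=A_J*_CB,\qquad\mbox{where } B=\langle b\mid b^4=e\rangle,\quad c=b^2.
$$
The count rests on the equalities
\begin{equation}\label{absorb}
CbC=bC=\{b,b^{-1}\}.
\end{equation}
They say that a factor $c$ next to a letter $b^{\pm1}$ costs nothing.

\begin{definition}
A word in $a^{\pm1},b^{\pm1}$ is {\em even} if it is a concatenation of blocks
$a^{\pm1}$ and $b^{\pm2}$, which have length $1$ and $2$ respectively. For
$x\in A_J\setminus C$ put
$$
\ell_J(x)=1+\mbox{the least length of an even word representing an element of }CxC.
$$
Choose a set $T_J$ of representatives for the cosets $xC\ne C$ in $A_J$, and
put
$$
P_J(z)=\sum_{t\in T_J}z^{\ell_J(t)}.
$$
\end{definition}

The function $\ell_J$ is constant on each double coset $CxC$, so $P_J$ does
not depend on the choice of $T_J$.

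In the next two sections $J$ is fixed and omitted from the notation. We
compare the growth series $F$ of $G=G_J$ with the geometric series
\begin{equation}\label{geom}
\sum_{n\ge0}P(z)^n=\sum_{n\ge0}\ \sum_{t_1,\dots,t_n\in T}
z^{\ell(t_1)+\dots+\ell(t_n)}.
\end{equation}

\section{Lower estimate}

\begin{lemma}
$F(z)\ge z^2\sum_{n\ge0}P(z)^n$.
\end{lemma}
{\bf Proof.}
By the normal form, different finite sequences $t_1,\dots,t_n\in T$ give
different elements $g=t_1b\,t_2b\cdots t_nb$. Choose even words $u_i$ of
length $\ell(t_i)-1$ with $t_i\in Cu_iC$. By (\ref{absorb}),
$$
g=c^{\varepsilon}u_1b^{\pm1}u_2b^{\pm1}\cdots u_nb^{\pm1}
$$
for some $\varepsilon\in\{0,1\}$ and some choice of signs. Hence
$|g|\le 2+\ell(t_1)+\dots+\ell(t_n)$. Now sum $z^{|g|}$ over these elements
and use (\ref{geom}). \hfill$\Box$

\section{Upper estimate. An equation for the growth rate}

\begin{lemma}
$F(z)\le 16z^{-1}\sum_{n\ge0}P(z)^n$.
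\end{lemma}
{\bf Proof.}
Since $\#B=4$, by (\ref{geom}) it is enough to find for every $g\in G$ a
sequence $t_1,\dots,t_n\in T$ such that
\begin{equation}\label{cover}
g\in B\,(t_1b\cdots t_nb)\,B
\qquad\mbox{and}\qquad
\ell(t_1)+\dots+\ell(t_n)\le|g|+1.
\end{equation}
For $g\in B$ take $n=0$. Otherwise take a geodesic word for $g$. Since
$b^4=e$, the maximal powers of $b$ in this word are $b^{\pm1}$ or $b^{\pm2}$.
So it has the form
$$
b^p\,w_1\,b^{\pm1}\,w_2\cdots b^{\pm1}\,w_n\,b^q,
$$
where $p$ and $q$ may be zero, and each $w_i$ is an even word that begins and
ends with a letter $a^{\pm1}$.

Let $x_i\in A$ be the element represented by $w_i$. Then $x_i\notin C$.
Indeed, otherwise the geodesic word $w_i$ would have length at most $2$, so it
would be $a^{\pm1}$ or $a^{\pm2}$, and these have infinite order. Thus
$\ell(x_i)$ is defined, and it exceeds the length of $w_i$ by at most $1$.
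There are $n-1$ letters between the words $w_i$, so
$\ell(x_1)+\dots+\ell(x_n)\le|g|+1$.

It remains to replace the $x_i$ by elements of $T$, going from left to right.
Write $x_1=t_1h$ with $t_1\in T$ and $h\in C$. If $n>1$, then (\ref{absorb})
gives $x_1b^{\pm1}x_2=t_1b\,(h'x_2)$ with $h'\in C$, and we repeat the step
with $h'x_2\in A\setminus C$. In the end $g\in b^p\,t_1b\cdots t_nB$, where
$t_i\in Cx_iC$ for all $i$. Since $\ell(t_i)=\ell(x_i)$ and $B=bB$, this
proves (\ref{cover}). \hfill$\Box$

\begin{corollary}
$P(1/v(G))=1$.
\end{corollary}
{\bf Proof.}
By Lemmas 2 and 3, $F(z)$ is finite if and only if $P(z)<1$. Put
$\rho=1/v(G)$. Since $F(\rho)=\infty$, we have $P(\rho)\ge1$. For $z<\rho$ we
have $F(z)<\infty$, and so $P(z)<1$. Letting $z$ increase to $\rho$, we get
$P(\rho)\le1$ by monotone convergence. \hfill$\Box$

\section{Proof of Proposition 1}

Let $I\subsetneq J$, choose $k\in J\setminus I$, and let $\pi:A_I\to A_J$ be
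the quotient map.

Each $t\in T_J$ can be written as $c^{\varepsilon}uc^{\delta}$, where $u$ is
an even word of length $\ell_J(t)-1$. The same expression defines an element
$\tilde t\in A_I\setminus C$ with $\pi(\tilde t)=t$ and
$\ell_I(\tilde t)\le\ell_J(t)$. By Lemma 1, the element $r_k$ also lies in
$A_I\setminus C$. The cosets $\tilde tC$ $(t\in T_J)$ and $r_kC$ are pairwise
distinct, because their images $tC$ and $C$ under $\pi$ are. Therefore
$$
P_I(z)\ge P_J(z)+z^{\ell_I(r_k)}\qquad(0<z\le1).
$$
Take $z=1/v(G_J)$ and apply Corollary 1 to both groups:
$$
P_I(1/v(G_J))>1=P_I(1/v(G_I)).
$$
As $P_I$ is non-decreasing, $1/v(G_J)>1/v(G_I)$. This proves Proposition 1,
and with it Theorem 1. \hfill$\Box$

\begin{rem}
Corollary 1 can be checked by hand for $J=\emptyset$. Here $A_J=\Z*\Z/2\Z$,
and for $T_J$ we may take the elements
$c^{\varepsilon}a^{m_1}ca^{m_2}\cdots ca^{m_s}$ with $\varepsilon\in\{0,1\}$,
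$s\ge1$ and all $m_i\ne0$. Summing over them gives
$P_J(z)=4z^2/(1-z-2z^3)$ wherever the denominator is positive. The equation
$P_J(z)=1$ becomes $(z+1)(2z^2+2z-1)=0$, so $v(G_J)=1+\sqrt3$. The free
product formula gives the same value for $G_\emptyset=\Z*\Z/4\Z$.
\end{rem}

\end{document}
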